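# Steady non-commutative resolutions characterize quotient singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyama and Nakajima proved that a singularity has a steady *splitting* non-commutative crepant resolution exactly when it is an *abelian* quotient singularity. We remove both italicized restrictions. In characteristic zero, a normal singularity with a steady non-commutative resolution is a quotient singularity, and the module giving the resolution is unique up to additive equivalence. This answers both of their questions in characteristic zero. In positive and mixed characteristic we obtain a corresponding characterization of quotients by finite linearly reductive group schemes. For crepant resolutions, steadiness can be weakened to the condition that the module becomes free on some finite cover.

## 1. Introduction

Let $R$ be a Noetherian normal domain. Reflexive modules are finitely generated, and we write $X\boxtimes Y=(X\otimes_RY)^{**}$.

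Let $M\neq0$ be reflexive and $\Lambda=\operatorname{End}_R(M)$. Then $\Lambda$ is a *non-commutative resolution* (NCR) if $\operatorname{gldim}\Lambda<\infty$. It is *crepant* (an NCCR) if $R$ and $\Lambda$ are maximal Cohen–Macaulay $R$-modules and $\operatorname{gldim}\Lambda_{\mathfrak p}=\dim R_{\mathfrak p}$ for all primes $\mathfrak p$. Following [IN], $M$ is *steady* if $R$ and $\Lambda$ lie in $\operatorname{add}M$, and *splitting* if it is a direct sum of modules of rank one.

### Previous results

Iyama and Nakajima [IN, Theorem 3.1] proved that a complete Cohen–Macaulay normal local domain has a steady splitting NCR, or NCCR, if and only if it is the degree-zero part of a regular local ring suitably graded by a finite abelian group. In characteristic zero these rings are the abelian quotient singularities. In [IN, §4] they asked two questions, and settled them in dimension two.

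1. In characteristic zero, does the existence of a steady NCCR force $R$ to be a quotient singularity?
2. Are all steady NCCRs Morita equivalent? More strongly, are the modules giving them additively equivalent?

They left the second question open even for quotient singularities. I know of no earlier answer to either question in higher dimension without the splitting hypothesis.

Among later results, Nakajima [Na] studied semi-steady NCCRs arising from dimer models. Liedtke and Yasuda [LY] constructed NCCRs of linearly reductive quotient singularities in characteristic $p$. Vial [Vi] proved that quasi-torsor covers of splinters have linearly reductive stabilizers. Both [LY] and [Vi] start from a given group scheme and cover. Here these must be constructed from the module.

### New results

Except in Corollary D, **$(R,\mathfrak m,k)$ is an excellent henselian normal local domain of dimension $d$ with $k$ algebraically closed**. For example, $R$ may be complete. Its characteristic is arbitrary, and it is not assumed Cohen–Macaulay. Put $K=\operatorname{Frac}R$.

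We call a reflexive module $M$:

- *tensor-finite* if the modules $M^{\boxtimes a}$, $a\ge0$, together have only finitely many indecomposable summands up to isomorphism;
- *potentially free* if there is a module-finite normal extension domain $T\supset R$ such that the $T$-reflexive hull $M_T$ of $M\otimes_RT$ is free;
- *tame* if the rank of each indecomposable summand of $M$ is nonzero in $k$.

Splitting modules are tame. If $\mathbb Q\subset R$, all reflexive modules are tame. Recall that $R$ is a *splinter* if it is an $R$-module summand of every module-finite extension ring. Normal domains containing $\mathbb Q$ and strongly $F$-regular rings are splinters.

A *linearly reductive $R$-group* will mean a group scheme $G=\Delta\rtimes H$ over $R$, with $\Delta$ finite diagonalizable and $H$ a finite group of order invertible in $R$. A *$G$-cover* of $R$ is a finite local $R$-algebra $S$ with a $G$-action such that:

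- $S$ is a reflexive $R$-module and $S^G=R$;
- the maximal ideal of $S$ is $G$-stable;
- $\operatorname{Spec}S_{\mathfrak p}\to\operatorname{Spec}R_{\mathfrak p}$ is a $G$-torsor whenever $\operatorname{ht}\mathfrak p\le1$.

If $R$ is complete and contains a field, the action on a regular $G$-cover can be linearized by splitting $\mathfrak m_S\to\mathfrak m_S/\mathfrak m_S^2$ equivariantly. So in that case $R$ has a regular $G$-cover for some $G$ exactly when $R\cong k[[x_1,\dots,x_d]]^{G_0}$ for a finite linearly reductive subgroup scheme $G_0\subset\mathrm{GL}_{d,k}$ acting freely in codimension one. In characteristic zero these are all the quotient singularities, by the Chevalley–Shephard–Todd theorem.

**Theorem A.** *Let $M\ne0$ be a reflexive $R$-module and $\Lambda=\operatorname{End}_R(M)$. The following are equivalent.*

- (a) *$M$ is tame and steady, and $\operatorname{gldim}\Lambda<\infty$.*
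- (b) *$M$ is tame and tensor-finite, and $\operatorname{gldim}\Lambda\le d$.*
- (c) *$M$ is tame and potentially free, and $\operatorname{gldim}\Lambda\le d$.*
- (d) *There are a linearly reductive $R$-group $G$ and a regular $G$-cover $S$ with $\operatorname{add}M=\operatorname{add}_RS$.*

*If $R$ is a splinter, "tame" may be omitted throughout.*

*When these conditions hold, $R$ is a Cohen–Macaulay splinter and $\Lambda$ is an NCCR. Moreover, $\operatorname{add}M$ is the category of all potentially free modules, and also that of all tensor-finite modules. Hence every module giving a steady NCR of $R$ is additively equivalent to $M$.*

The proof rests on two results that involve no homological hypothesis.

**Theorem B.** *Every tensor-finite module is potentially free. If $R$ is a splinter, every potentially free module is tensor-finite and tame.*

**Theorem C.** *A reflexive module $M$ is tame and steady if and only if $\operatorname{add}M=\operatorname{add}_RS$ for some linearly reductive $R$-group $G$ and some $G$-cover $S$.*

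In characteristic zero, no assumption of locality or on residue fields is needed.

**Corollary D.** *Let $R$ be any excellent normal domain containing $\mathbb Q$, and let $M$ give a steady NCR.*

1. *For each prime $\mathfrak p$, the completed strict henselization of $R_{\mathfrak p}$ is $\kappa[[x_1,\dots,x_h]]^G$, where $\kappa$ is its residue field and $G\subset\mathrm{GL}_h(\kappa)$ is finite. Moreover, $\operatorname{End}_R(M)$ is an NCCR.*
2. *If $N$ also gives a steady NCR, then $\operatorname{add}N=\operatorname{add}M$. In particular, all steady NCRs of $R$ are Morita equivalent.*
3. *If $R$ is henselian local, it is the invariant ring of a finite group acting on a regular local ring.*

Theorem A also improves the splitting case. In [IN, Theorem 3.1(6)] the summands are assumed to form a finite subgroup of the class group. It is enough that they be torsion.

**Corollary E.** *Let $I_1,\dots,I_n$ be reflexive modules of rank one with all $[I_i]-[I_j]$ torsion in $\operatorname{Cl}(R)$. If $\operatorname{gldim}\operatorname{End}_R(\bigoplus I_i)\le d$, then $\operatorname{Cl}(R)=\{[I_1],\dots,[I_n]\}$, and $R$ has a regular $G$-cover with $G$ diagonalizable. This applies to every splitting NCCR of a $\mathbb Q$-factorial $R$.*

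### Sources of the methods

Recovering a finite group scheme from a finite vector bundle is Nori's idea [No]. In characteristic zero, Theorems B and C are local variants of results of O'Sullivan [OS] and Biswas–O'Sullivan [BO], and I do not claim the underlying principle as new there. The proofs below work in every characteristic and do not use those results.

The use of negligible morphisms follows Benson–Carlson [BC] and André–Kahn [AK]. The slice argument is modelled on Luna's slice theorem and on the local structure of tame stacks [AOV]. Lemma 2.3 is a version of Auslander's McKay correspondence; compare [LY].

### Results used

**(F1)** ([Se, Theorem 3]; see also [Al, Theorem 5.3.1 and §9].) Let $\mathrm{GL}_{r,R}$ act on an affine $R$-scheme $Z=\operatorname{Spec}A$ of finite type, with ring of invariants $R$. Then $Z\to\operatorname{Spec}R$ is surjective and sends closed invariant subschemes to closed sets. The closures of any two orbits of $k$-points in the closed fibre $Z_k$ meet.

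**(F2)** ([DM, Theorem 2.11].) Let $\mathcal T$ be a rigid abelian symmetric $k$-linear tensor category with $\operatorname{End}(\mathbf 1)=k$. An exact faithful $k$-linear tensor functor $\omega$ from $\mathcal T$ to finite-dimensional vector spaces induces an equivalence $\mathcal T\simeq\operatorname{Rep}_k\underline{\operatorname{Aut}}^{\otimes}(\omega)$.

**(F3)** (Nagata; see [AOV, §2.3].) A finite $k$-group scheme whose representations are semisimple is a semidirect product of a diagonalizable normal subgroup and a finite group of order invertible in $k$.

**(F4)** ([Ho], [An], and [BH, §8.5].) Every complete Noetherian local domain $T$ has a balanced big Cohen–Macaulay module $B$. This means that $B\neq\mathfrak m_TB$ and every system of parameters is $B$-regular. Regular local rings are splinters.

If $d\le1$, all reflexive modules are free and the local results are immediate. We assume $d\ge2$ when proving them.

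## 2. Preliminaries

A reflexive module $X$ is the intersection in $X_K$ of its localizations at height-one primes, and these are free. Consequently, reflexive modules form a rigid symmetric monoidal category under $\boxtimes$, with $\operatorname{Hom}_R(X,Y)=X^*\boxtimes Y$. The trace of an endomorphism is its trace over $K$, and it lies in $R$. The pairing $(u,v)\mapsto\operatorname{tr}(uv)$ identifies $\operatorname{End}_R(X)$ with its dual, as one checks in codimension one.

Since $R$ is henselian, the Krull–Schmidt theorem holds, and domains finite over $R$ are local. Since $k$ is algebraically closed, an indecomposable module has a local endomorphism ring with residue field $k$.

If $M$ is steady, then $M^*\in\operatorname{add}\operatorname{End}_R(M)\subset\operatorname{add}M$. Hence also $M\boxtimes M=\operatorname{Hom}_R(M^*,M)\in\operatorname{add}M$. Thus $M$ is steady exactly when $\operatorname{add}M$ contains $R$ and is closed under duals and $\boxtimes$.

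A module $X$ is tensor-finite exactly when it lies in $\operatorname{add}M$ for a steady $M$. For the nontrivial direction, let $N$ be the sum of the distinct indecomposable summands of all $X^{\boxtimes a}$. Then $R$, $X$ and $N\boxtimes N$ lie in $\operatorname{add}N$, so $M=N\boxtimes N^*$ works.

For finite modules over any Noetherian ring,
$$Y\in\operatorname{add}M\iff \operatorname{Hom}(M,Y)\otimes\operatorname{Hom}(Y,M)\to\operatorname{End}(Y)\text{ is onto}.\tag{1}$$
This condition can be checked locally, and after faithfully flat base change.

Let $T\supset R$ be a finite normal extension domain. By going down, its height-one primes are the primes over height-one primes of $R$. Hence $T$ is reflexive over $R$, and $X_T=X\boxtimes T$ as an $R$-module. Write $\mathcal P_T$ for the category of reflexive $X$ with $X_T$ free. It contains $R$, is closed under sums, summands, duals and $\boxtimes$, and grows with $T$.

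**Lemma 2.1.** *Let $X\in\mathcal P_T$ be indecomposable. Then $\operatorname{tr}(u)\in\mathfrak m$ for every $u\in\operatorname{rad}\operatorname{End}_R(X)$. If $R$ is a splinter, $\operatorname{rank}X$ is nonzero in $k$.*

*Proof.* A power of $u$ lies in $\mathfrak m\operatorname{End}_R(X)$. So $u$ acts nilpotently on $X_T/\mathfrak m_TX_T$, and $\operatorname{tr}(u)\in\mathfrak m_T\cap R=\mathfrak m$.

Suppose $\sigma:T\to R$ is $R$-linear with $\sigma(1)=1$. Choose a basis of $X_T$. Applying $\sigma$ to the $(1,1)$ matrix entry gives a linear form on $\operatorname{End}_R(X)$ that sends the identity to $1$. This form is $\operatorname{tr}(v\,\cdot\,)$ for some $v$, so $\operatorname{tr}(v)=1$. Write $v=\lambda+u$ with $\lambda\in R$ and $u$ in the radical. Then $1\equiv\lambda\operatorname{rank}X\pmod{\mathfrak m}$. ∎

Now let $G$ be a linearly reductive $R$-group. Its representations are the modules over the finite free $R$-algebra $\Gamma=\mathcal O(G)^*$. The functor of invariants is exact, and $E^G$ is an $R$-summand of $E$.

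Call a representation a *lattice* if it is finite free over $R$. A lattice $V$ is projective over $\Gamma$, since $\operatorname{Hom}_G(V,-)=(V^*\otimes-)^G$. The algebra $\Gamma/\mathfrak m\Gamma$ is semisimple, and its idempotents lift to $\Gamma$. So every finite-dimensional representation of $G_k$ lifts to a lattice, unique up to isomorphism. In particular, every lattice lies in $\operatorname{add}\mathcal O(G)$.

**Lemma 2.2.** *Let $G$ act on a finite local $R$-algebra $S$, preserving $\mathfrak m_S$. If $E$ is a $G$-equivariant finite free $S$-module, then $E\cong V\otimes_RS$, where $V$ is the lattice lifting $E/\mathfrak m_SE$. Also $(\mathcal O(G)\otimes_RS)^G\cong S$ as $R$-modules.*

*Proof.* Lift $V\to E/\mathfrak m_SE$ to a $G$-map $V\to E$. By Nakayama's lemma, $V\otimes_RS\to E$ is a surjection of free modules of equal rank, hence an isomorphism. The last assertion is the usual identity $(\mathcal O(G)\otimes N)^G\cong N$, valid for every representation $N$. ∎

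**Lemma 2.3.** *A $G$-cover $S$ is a tame steady $R$-module. The ring $\operatorname{End}_R(S)$ has finite global dimension if and only if $S$ is regular, and then it is an NCCR.*

*Proof.* Let $\operatorname{mod}^GS$ be the category of finite equivariant $S$-modules. An object $E$ that is projective over $S$ is projective in this category, because $\operatorname{Hom}_S(E,-)^G$ is exact. Every object is a quotient of $V\otimes S$ for some lattice $V$. Thus $\Pi=\mathcal O(G)\otimes S$ is a projective generator.

For $S$-free objects $E,E'$, consider the map
$$\operatorname{Hom}_S(E,E')^G\longrightarrow\operatorname{Hom}_R(E^G,E'^G).$$
Both sides are reflexive over $R$. The map is bijective in codimension one by descent along the torsor, so it is bijective. Therefore
$$\operatorname{End}_R(S)\cong\operatorname{End}_S(\Pi)^G,\qquad \operatorname{mod}\operatorname{End}_R(S)\simeq\operatorname{mod}^GS.$$
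The equivariant modules $S$ and $\operatorname{End}_S(\Pi)$ lie in $\operatorname{add}\Pi$. Taking invariants shows that $S$ is steady.

The indecomposable summands of $S$ are the modules $(V\otimes S)^G$ with $V_k$ irreducible, and their ranks are $\dim V_k$. The inclusion $k\to\operatorname{End}_k(V_k)$ splits equivariantly. By Schur's lemma, a splitting is a multiple of the trace. So $\dim V_k\ne0$ in $k$, and $S$ is tame.

If the global dimension is finite, the object $S/\mathfrak m_S$ has a finite resolution by $S$-free objects. Hence $S$ is regular.

Conversely, suppose $S$ is regular. Then $R$ and $\operatorname{End}_R(S)$ are maximal Cohen–Macaulay, since they lie in $\operatorname{add}_RS$. Let $\mathfrak p\subset R$ be a prime of height $h$. The $h$-th syzygies in $\operatorname{mod}^GS_{\mathfrak p}$ are projective over $S_{\mathfrak p}$, hence are projective objects. So $\operatorname{gldim}\operatorname{End}_R(S)_{\mathfrak p}\le h$. The depth lemma, applied to a simple module, gives equality. ∎

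## 3. The scheme of frames and Theorem B

Fix a steady module $M$ of rank $r$, not necessarily tame. Put $\mathcal C=\operatorname{add}M$ and $L=\mathrm{GL}_{r,R}$. Products of schemes are taken over $R$.

Let $Z_K=\underline{\operatorname{Isom}}_K(M_K,K^r)$, on which $L_K$ acts simply transitively. A morphism $f:M^{\boxtimes a}\to M^{\boxtimes b}$, with $a,b\ge0$, defines a matrix $[f]$ of functions on $Z_K$:
$$[f](\varphi)=\varphi^{\otimes b}\circ f\circ(\varphi^{\otimes a})^{-1}.$$
We use block matrices for morphisms between direct sums of tensor powers. The assignment $f\mapsto[f]$ is $R$-linear and respects composition, tensor products and symmetries. It satisfies
$$[f](g\varphi)=g^{\otimes b}\,[f](\varphi)\,(g^{\otimes a})^{-1}.\tag{2}$$

Let $A\subset\mathcal O(Z_K)$ be the $R$-subalgebra generated by the entries of all the matrices $[f]$, and put $Z=\operatorname{Spec}A$. The ring $A$ is a domain. By (2), $L$ acts on $Z$, and (2) holds on $L\times Z$.

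The category $\mathcal C$ is obtained from the tensor powers of $M$ by adjoining sums and summands. So $f\mapsto[f]$ extends to an $R$-linear symmetric tensor functor
$$\omega:\mathcal C\longrightarrow\{L\text{-equivariant finite projective }A\text{-modules}\},\qquad\omega(M)=A^r.$$
This functor preserves ranks.

**Lemma 3.1.**

1. *$A$ is a finitely generated $R$-algebra.*
2. *If $\operatorname{ht}\mathfrak p\le1$, then $\operatorname{Spec}A_{\mathfrak p}=\underline{\operatorname{Isom}}(M_{\mathfrak p},R_{\mathfrak p}^r)$.*
3. *$\omega(X)^L=X$ for $X\in\mathcal C$. In particular, $A^L=R$.*
4. *The morphism $\Psi:L\times Z\to Z\times Z$, $(g,x)\mapsto(gx,x)$, is finite.*

*Proof.* (1) Choose maps exhibiting $R$ and $M\boxtimes M$ as retracts of some $M^n$. Choose also finitely many $R$-module generators of $\operatorname{End}_R(M)$. Let $A'$ be generated by the entries of the matrices of all these maps.

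By induction on $a$, the module $M^{\boxtimes a}$ is a retract of a sum of copies of $M$, through maps $\iota_a,\pi_a$ whose matrices have entries in $A'$. Any $f:M^{\boxtimes a}\to M^{\boxtimes b}$ equals $\pi_b(\iota_bf\pi_a)\iota_a$. The middle factor is a matrix over $\operatorname{End}_R(M)$. Hence $A=A'$.

(2) Choose a basis $e_1,\dots,e_r$ of $M_{\mathfrak p}$, and use it to regard $\varphi$ as a matrix. All entries of all $[f]$ lie in $R_{\mathfrak p}[\varphi_{ij},\det\varphi^{-1}]$. Up to units of $R_{\mathfrak p}$, the $e_j$ and the dual basis vectors come from maps $R\to M$ and $M\to R$. Their matrices are the columns of $\varphi$ and the rows of $\varphi^{-1}$. This gives the reverse inclusion.

(3) By (2), the matrices of maps $R\to X$ give a natural inclusion $X\subset\omega(X)^L$. By part 2, we have $\omega(X)^L\subset X_{\mathfrak p}$ inside $X_K$ for every height-one prime $\mathfrak p$. Since $X$ is reflexive, equality follows.

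(4) Choose $\iota:M\boxtimes M\to M^n$ and $\pi:M^n\to M\boxtimes M$ with $\pi\iota=1$. Formula (2) gives the following identity on $L\times Z$:
$$g\otimes g=[\pi](gx)\;g^{\oplus n}\;[\iota](x).$$
Thus every product of two entries of $g$ is a linear combination of entries of $g$ with coefficients in $A\otimes_RA$. The $A\otimes_RA$-span of $1$ and the entries of $g$ is therefore a ring. So these entries are integral over $A\otimes_RA$.

Replacing $(g,x)$ by $(g^{-1},gx)$ proves the same for the entries of $g^{-1}$. The entries of $g$ and $g^{-1}$ generate $\mathcal O(L\times Z)$ over $A\otimes_RA$, so $\Psi$ is finite. ∎

By (F1), $Z_k$ has a $k$-point $z$. Let $\mathfrak n\subset A$ be its maximal ideal. By Lemma 3.1(4), all orbit maps $L_k\to Z_k$ are finite. Hence orbits are closed and stabilizers are finite. By (F1) again, there is only one orbit. Therefore
$$\Omega:=(Z_k)_{\rm red}$$
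is the orbit of $z$, and it is smooth of dimension $r^2$. Let $G_0\subset L_k$ be the stabilizer group scheme of $z$.

**Lemma 3.2.** *Suppose $t_1,\dots,t_{r^2}\in\mathfrak n$ generate the maximal ideal of $\mathcal O_{\Omega,z}$. Put $S=(A/(t))_{\mathfrak n}$. Then $S$ is finite over $R$ and is a direct factor of $A/(t)$. The map $R\to S$ is injective, and the scheme $\operatorname{Spec}S\cap\Omega$ is the reduced point $z$.*

*Proof.* The last assertion is the hypothesis on the $t_i$. It shows that $z$ is isolated in the closed fibre of $\operatorname{Spec}A/(t)$. Since $R$ is henselian, $S$ is a finite direct factor of $A/(t)$ [EGA IV, 18.5.11].

The ring $R$ is universally catenary, and $\operatorname{Frac}A$ has transcendence degree $r^2$ over $K$. The dimension formula gives $\dim A_{\mathfrak n}=d+r^2$. Hence $\dim S\ge d$. As $S$ is finite over the $d$-dimensional domain $R$, the map $R\to S$ is injective. ∎

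**Proof of Theorem B.** For the first assertion it suffices to treat a steady module $M$. Take $S$ as in Lemma 3.2, and a prime $\mathfrak q\subset S$ over $(0)$. The normalization $T$ of $S/\mathfrak q$ is finite over $R$, by excellence.

The map $A\to T$ determines an isomorphism $M\otimes_R\operatorname{Frac}T\to(\operatorname{Frac}T)^r$. By Lemma 3.1(2), it carries $M\otimes_RT_{\mathfrak p}$ onto $T_{\mathfrak p}^r$ for every height-one prime $\mathfrak p$ of $R$. Intersecting over $\mathfrak p$ gives $M_T\cong T^r$.

Now let $R$ be a splinter and $X\in\mathcal P_T$. Then $X^{\boxtimes a}$ is a summand of $X^{\boxtimes a}\boxtimes T$, which is a free $T$-module. So all $X^{\boxtimes a}$ lie in $\operatorname{add}_RT$, and $X$ is tensor-finite. It is tame by Lemma 2.1. ∎

## 4. Proof of Theorem C

One direction is Lemma 2.3. For the other, keep the notation of §3 and assume that $M$ is tame.

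### Step 1: the stabilizer is linearly reductive

Put $\omega_z(X)=\omega(X)\otimes_AA/\mathfrak n$. Over any $k$-algebra, a tensor automorphism of $\omega_z$ is determined by its value $g$ on $M$. An invertible matrix $g$ occurs exactly when
$$g^{\otimes b}[f](z)=[f](z)g^{\otimes a}\quad\text{for all }f:M^{\boxtimes a}\to M^{\boxtimes b}.$$
By (2) and the definition of $A$, this says that $gz=z$. Thus $G_0=\underline{\operatorname{Aut}}^\otimes(\omega_z)$.

Define an ideal $\mathcal N$ of $\mathcal C$ by
$$\mathcal N(X,Y)=\{f:\operatorname{tr}(hf)\in\mathfrak m\text{ for all }h:Y\to X\}.$$
It is a tensor ideal. Indeed, $\operatorname{tr}(h\circ(f\boxtimes1_W))=\operatorname{tr}(\operatorname{tr}_W(h)\circ f)$, where $\operatorname{tr}_W$ denotes the partial trace.

Let $f:X\to Y$ be a map between indecomposable objects. If $f$ is not an isomorphism, every $hf$ lies in $\operatorname{rad}\operatorname{End}(X)$. Then $f\in\mathcal N$, by Theorem B and Lemma 2.1. If $f$ is an isomorphism, then $\operatorname{tr}(f^{-1}f)=\operatorname{rank}X\notin\mathfrak m$.

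So $\mathcal N$ is the radical of $\mathcal C$. Hence $\mathcal C/\mathcal N$ is a semisimple abelian rigid tensor category with $\operatorname{End}(\mathbf 1)=k$. Also $\mathcal N^e\subset\mathfrak m\operatorname{Hom}$ for some $e$, because $\operatorname{End}_R(M)\otimes_Rk$ is Artinian.

We claim that $\omega_z$ kills $\mathcal N$. By rigidity, it suffices to treat a map $f:R\to X$ in $\mathcal N$. The map $f^{\boxtimes e}$ is a composite of $e$ maps of the form $1\boxtimes f$, so it lies in $\mathcal N^e$. Thus $\omega_z(f)^{\otimes e}=0$, which forces $\omega_z(f)=0$.

The induced functor on $\mathcal C/\mathcal N$ is exact, by semisimplicity. It is faithful because $\dim\omega_z(X)=\operatorname{rank}X$. By (F2), it induces an equivalence
$$\mathcal C/\mathcal N\simeq\operatorname{Rep}_kG_0.\tag{3}$$
In particular, the representations of $G_0$ are semisimple.

### Step 2: an equivariant slice

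By (F3), $G_0=G_k$ for a linearly reductive $R$-group $G$. Lift the representation $k^r$ of $G_0$ to a lattice. This gives a homomorphism $G\to L$ extending $G_0\subset L_k$, and so an action of $G$ on $A$.

The ideal $\mathfrak n$ and the ideal $I$ of $\Omega$ are $G$-stable. The cotangent space $\mathfrak n/(\mathfrak n^2+I)$ is therefore a representation of $G_k$, of dimension $r^2$. Lift it to a lattice $V$. Since $V$ is projective, the map $V\to\mathfrak n/(\mathfrak n^2+I)$ lifts to a $G$-map $V\to\mathfrak n$.

Apply Lemma 3.2 to the images $t_i$ of a basis of $V$, and let $S$ be the resulting algebra. The ideal $(t)$ is $G$-stable. The scheme $G\times\operatorname{Spec}S$ is finite over $R$, and the action sends all its closed points to $z$. So the action maps it into the open subscheme $\operatorname{Spec}S$ of $\operatorname{Spec}A/(t)$. Thus $G$ acts on $S$, preserving $\mathfrak m_S$.

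### Step 3: $Z$ is induced from the slice

Put $W=L\times\operatorname{Spec}S$, and define $q:W\to Z$ by $q(g,s)=gs$. This map is finite: it is a base change of $\Psi$ followed by the finite projection $Z\times\operatorname{Spec}S\to Z$.

The finite flat group scheme $G$ acts freely on $W$ by $h(g,s)=(gh^{-1},hs)$. So $W\to Y:=\operatorname{Spec}\mathcal O(W)^G$ is a $G$-torsor. The map $q$ induces a finite $L$-equivariant map $\bar q:Y\to Z$. We show that $\bar q$ is an isomorphism.

Since $\operatorname{Spec}S\cap\Omega$ is the reduced point $z$, there are isomorphisms of schemes
$$q^{-1}(z)\cong\{g\in L_k:g^{-1}z\in\operatorname{Spec}S\}=G_0.$$
This scheme is a $G_0$-torsor over $\bar q^{-1}(z)$. So $\bar q^{-1}(z)$ has length one.

By Nakayama's lemma, $z$ is not in the support of the cokernel of $A\to\mathcal O(Y)$. That support is closed and $L$-invariant, so it misses the whole closed fibre. By (F1), its image in $\operatorname{Spec}R$ is closed. This image misses $\mathfrak m$, so it is empty. Hence $A\to\mathcal O(Y)$ is onto.

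Finally, $S_K\neq0$ and $L_K$ acts transitively on $Z_K$. So $q$ is dominant. Since $A$ is a domain, $A\to\mathcal O(Y)$ is also injective.

### Step 4: descent

We have shown that $q:W\to Z$ is an $L$-equivariant $G$-torsor.

Let $\operatorname{ht}\mathfrak p\le1$. By Lemma 3.1(2), $Z$ is a trivial $L$-torsor over $R_{\mathfrak p}$. The pullback of $q$ along a section is $G$-equivariantly isomorphic to $\operatorname{Spec}S_{\mathfrak p}$, through $(g,s)\mapsto s$. So $\operatorname{Spec}S_{\mathfrak p}\to\operatorname{Spec}R_{\mathfrak p}$ is a $G$-torsor.

By descent along $W\to Z$ and $W\to\operatorname{Spec}S$, restriction is an equivalence from $L$-equivariant $A$-modules to $G$-equivariant $S$-modules. Lemma 3.1(3) therefore gives
$$X\cong(\omega(X)\otimes_AS)^G\qquad(X\in\mathcal C).$$
In particular, $S^G=R$. By Lemma 2.2, $X\cong(V_X\otimes_RS)^G$, where $V_X$ is the lattice lifting $\omega_z(X)$. So $\mathcal C\subset\operatorname{add}_RS$.

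By (3), some $X\in\mathcal C$ has $V_X\cong\mathcal O(G)$, and then $X\cong S$. Thus $S$ is reflexive and $\operatorname{add}_RS=\mathcal C$. This shows that $S$ is the required $G$-cover. ∎

## 5. Global dimension at most $d$ forces steadiness

In the next proposition, $M$ need not be a generator, tame, or Cohen–Macaulay. We use the standard fact that a module-finite algebra $\Lambda$ over a Noetherian local ring satisfies $\operatorname{gldim}\Lambda=\operatorname{pd}(\Lambda/\operatorname{rad}\Lambda)$.

**Proposition 5.1.** *Let $0\neq M\in\mathcal P_T$, and suppose $\Lambda=\operatorname{End}_R(M)$ has global dimension at most $d$. Then $M$ has an indecomposable summand $P$ such that $X\boxtimes P\in\operatorname{add}M$ for all $X\in\mathcal P_T$.*

*Proof.* We may assume that $R$ is complete. Indeed, $\widehat R$ and $\widehat T$ are normal domains, by excellence. Completion preserves reflexive hulls and the global dimension of $\Lambda$. It preserves indecomposability because $R$ is henselian. The conclusion descends by (1).

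Let $B$ be a balanced big Cohen–Macaulay $T$-module, and let $x_1,\dots,x_d$ be a system of parameters of $R$.

*(i) Maps into $B$.* A finite module supported in codimension at least two is killed by two elements forming part of a system of parameters. So its $\operatorname{Hom}$ and $\operatorname{Ext}^1$ into $B$ vanish. Hence $\operatorname{Hom}(-,B)$ inverts every map of finite modules that is bijective in codimension one. This holds over both $R$ and $T$. For $Y\in\mathcal P_T$ we obtain
$$\operatorname{Hom}_R(Y,B)=\operatorname{Hom}_T(Y\otimes_RT,B)=\operatorname{Hom}_T(Y_T,B)\cong B^{\operatorname{rank}Y}.\tag{4}$$

For reflexive $Y$, the evaluation map $\operatorname{Hom}_R(M,Y)\otimes_\Lambda M\to Y$ is bijective in codimension one. So, if $N=B$ or $N$ is reflexive, adjunction gives
$$\operatorname{Hom}_\Lambda\big(\operatorname{Hom}_R(M,Y),\operatorname{Hom}_R(M,N)\big)=\operatorname{Hom}_R(Y,N).\tag{5}$$

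*(ii) Vanishing of Tor.* Let $F$ be a right $\Lambda$-module on which $x_1,\dots,x_d$ is a regular sequence. Let $\Sigma$ be a simple left $\Lambda$-module. Each $x_j$ kills $\Sigma$. The long exact sequences for multiplication by the successive $x_j$ therefore give a surjection
$$\operatorname{Tor}^\Lambda_{d+1}(F/(x)F,\Sigma)\twoheadrightarrow\operatorname{Tor}^\Lambda_1(F,\Sigma).$$
The source vanishes. Hence $\operatorname{Tor}_1^\Lambda(F,-)$ vanishes on all modules of finite length. If $F$ is finitely generated, its minimal projective resolution then shows that $F$ is projective.

*(iii) A projective summand.* Take $F=\operatorname{Hom}_R(M,B)$. By (4), part (ii) applies to $F$, and $F\ne\mathfrak mF$. Put $J=\operatorname{rad}\Lambda$. A power of $J$ lies in $\mathfrak m\Lambda$, so $F\neq FJ$.

Choose a nonempty direct sum $Q=\bigoplus_\alpha Q_\alpha$ of indecomposable finite projective modules and a map $Q\to F$ that is bijective modulo $J$. By (ii) and induction on length, this map becomes bijective after tensoring with any module of finite length. So $Q/\mathfrak m^nQ\cong F/\mathfrak m^nF$ for all $n$.

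Fix $\alpha$. The composite
$$F\to\varprojlim F/\mathfrak m^nF\cong\varprojlim Q/\mathfrak m^nQ\to\varprojlim Q_\alpha/\mathfrak m^nQ_\alpha=Q_\alpha$$
is a retraction of $Q_\alpha\to F$. Write $Q_\alpha=\operatorname{Hom}_R(M,P)$, with $P$ an indecomposable summand of $M$. Then $\operatorname{Hom}_R(M,P)$ is a $\Lambda$-summand of $\operatorname{Hom}_R(M,B)$.

*(iv) Conclusion.* Let $X\in\mathcal P_T$, and put $Y=M\boxtimes X^*\in\mathcal P_T$. By (iii) and (5), the $R$-module
$$\operatorname{Hom}_R(M,X\boxtimes P)\cong\operatorname{Hom}_R(Y,P)$$
is a summand of $\operatorname{Hom}_R(Y,B)$. By (4), it is zero or $x_1,\dots,x_d$ is regular on it. By (ii), $\operatorname{Hom}_R(M,X\boxtimes P)$ is a projective $\Lambda$-module. It is therefore isomorphic to $\operatorname{Hom}_R(M,M')$ for some $M'\in\operatorname{add}M$. By (5), $X\boxtimes P\cong M'$. ∎

## 6. Proofs of Theorem A and the corollaries

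**Proof of Theorem A.**

(a)⇒(d). Theorem C gives a $G$-cover $S$ with $\operatorname{add}_RS=\operatorname{add}M$. The ring $\operatorname{End}_R(S)$ is Morita equivalent to $\Lambda$. So $S$ is regular by Lemma 2.3.

(d)⇒(b). This follows from Lemma 2.3, which also shows that $R$ is Cohen–Macaulay and that $\Lambda$ is an NCCR.

(b)⇒(c). This is Theorem B.

(c)⇒(a). Take any $T$ with $M\in\mathcal P_T$, and take $P$ as in Proposition 5.1. The rank of $P$ is invertible, so the trace exhibits $R$ as a summand of $P^*\boxtimes P$. Every $X\in\mathcal P_T$ is then a summand of $(X\boxtimes P^*)\boxtimes P$, which lies in $\operatorname{add}M$. Thus
$$\operatorname{add}M=\mathcal P_T.\tag{6}$$
This category contains $R$ and is closed under duals and $\boxtimes$. So $M$ is steady.

If $R$ is a splinter, Theorem B shows that steady, tensor-finite and potentially free modules are all tame. So the word may be omitted.

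Now assume (a)–(d). Any two finite normal extension domains embed in a third. So (6) shows that $\operatorname{add}M$ consists of all potentially free modules. Its objects are tensor-finite, and tensor-finite modules are potentially free. This gives the second description of $\operatorname{add}M$.

To see that $R$ is a splinter, let $R\subset R'$ be a finite extension. The finite map $S\to S\otimes_RR'$ is surjective on spectra, and so is injective because $S$ is reduced. It splits by (F4). Composing $R'\to S\otimes_RR'\to S\to S^G=R$ splits $R\subset R'$.

Consequently, every module $N$ giving a steady NCR satisfies (a). So $\operatorname{add}N$ is also the category of potentially free modules. ∎

**Proof of Corollary D.** Fix $\mathfrak p$, and let $R'$ be the strict henselization of $R_{\mathfrak p}$. It is an excellent [Gr] henselian normal local domain. Its residue field is algebraically closed of characteristic zero. The module $M'=M\otimes_RR'$ is steady and tame.

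Put $\Lambda=\operatorname{End}_R(M)$. In characteristic zero, finite-dimensional semisimple algebras remain semisimple under field extension. So $(\operatorname{rad}\Lambda_{\mathfrak p})\otimes R'$ is the radical of $\Lambda\otimes R'$. Faithful flatness gives
$$\operatorname{gldim}(\Lambda\otimes R')=\operatorname{gldim}\Lambda_{\mathfrak p}<\infty.$$
Thus Theorem A applies to $M'$, and $R'=S'^G$ for a regular $G$-cover $S'$. Here $G$ is a constant finite group.

(1) Complete $S'$ and linearize the action. The Cohen–Macaulay properties descend from $R'$ to $R_{\mathfrak p}$. The displayed equality gives $\operatorname{gldim}\Lambda_{\mathfrak p}=\dim R_{\mathfrak p}$.

(2) Theorem A gives $\operatorname{add}(N\otimes R')=\operatorname{add}M'$ for every $\mathfrak p$. Criterion (1) of §2 then gives $\operatorname{add}N=\operatorname{add}M$.

(3) Take $\mathfrak p$ maximal. Then $R'$ is a filtered union of finite étale local $R$-algebras. So $S'=S_1\otimes_{R_1}R'$ for one such algebra $R_1$ and a finite $R_1$-algebra $S_1$. By faithful flatness, $S_1$ is regular local and is étale over $R$ in codimension one.

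Let $S$ be the normalization of $R$ in a Galois closure of $\operatorname{Frac}S_1$ over $\operatorname{Frac}R$. It is local. It is étale in codimension one over $R$, hence also over $S_1$. By Zariski–Nagata purity, $S$ is étale over $S_1$, and so is regular. Finally, $R$ is the invariant ring of the Galois group acting on $S$. ∎

**Proof of Corollary E.** Replace each $I_i$ by $I_i\boxtimes I_1^*$. This leaves the endomorphism ring unchanged and translates the set of classes. So we may assume that every $[I_i]$ is torsion.

Then $M=\bigoplus I_i$ is tensor-finite and tame. Theorem A gives a regular $G$-cover $S$ with $\operatorname{add}_RS=\operatorname{add}M$. Since $S$ is factorial, every reflexive $R$-module of rank one lies in $\mathcal P_S$, and hence in $\operatorname{add}M$. This proves the assertion on $\operatorname{Cl}(R)$.

By the proof of Lemma 2.3, all irreducible representations of $G_k$ have dimension one. So $G_k$ is diagonalizable. Thus, in $G=\Delta\rtimes H$, the group $H$ is abelian and acts trivially on $\Delta$. Since $R$ is strictly henselian and $|H|$ is invertible, $G$ is diagonalizable. ∎

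## 7. Sharpness

**Tameness cannot be dropped for arbitrary $R$.** Let $\operatorname{char}k=2$ and $R=k[[x,y,z]]/(z^2+x^3+y^5)$. This is a rational double point, so it has finitely many indecomposable reflexive modules [AV]. Their sum $M$ is steady. Kernels of maps between reflexive modules are reflexive, so $\operatorname{End}_R(M)$ has global dimension two and is an NCCR.

However, $R$ is not a direct summand of any regular local extension $S$. We have $z^2\in(x^2,y^2)$, so flatness of Frobenius on $S$ would give $z\in(x,y)S$. But $z\notin(x,y)R$. So condition (d) fails.

**The bound $d$ in (b) and (c) cannot be increased.** Let $R=\mathbb C[[x^3,x^2y,xy^2,y^3]]$ and $M=R\oplus(Rx+Ry)$. This module is tame and tensor-finite. It is not steady, since it contains only two of the three classes of $\operatorname{Cl}(R)=\mathbb Z/3$. Its endomorphism ring is a reconstruction algebra of global dimension $3=d+1$ [We].

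The uniqueness of steady NCCRs over rings that are not splinters is not decided here. Such normal local rings occur only in positive residue characteristic.

## References

- [AOV] D. Abramovich, M. Olsson, A. Vistoli, *Tame stacks in positive characteristic*, Ann. Inst. Fourier 58 (2008).
- [Al] J. Alper, *Adequate moduli spaces and geometrically reductive group schemes*, Algebr. Geom. 1 (2014).
- [An] Y. André, *La conjecture du facteur direct*, Publ. Math. IHÉS 127 (2018).
- [AK] Y. André, B. Kahn, *Nilpotence, radicaux et structures monoïdales*, Rend. Sem. Mat. Univ. Padova 108 (2002).
- [AV] M. Artin, J.-L. Verdier, *Reflexive modules over rational double points*, Math. Ann. 270 (1985).
- [BC] D. Benson, J. Carlson, *Nilpotent elements in the Green ring*, J. Algebra 104 (1986).
- [BO] I. Biswas, P. O'Sullivan, *Étale triviality of finite equivariant vector bundles*, arXiv:2103.06491.
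- [BH] W. Bruns, J. Herzog, *Cohen–Macaulay rings*, revised edition, Cambridge University Press, 1998.
- [DM] P. Deligne, J. S. Milne, *Tannakian categories*, in Lecture Notes in Math. 900, Springer, 1982.
- [EGA IV] A. Grothendieck, J. Dieudonné, *Éléments de géométrie algébrique IV, quatrième partie*, Publ. Math. IHÉS 32 (1967).
- [Gr] S. Greco, *Two theorems on excellent rings*, Nagoya Math. J. 60 (1976).
- [Ho] M. Hochster, *Topics in the homological theory of modules over commutative rings*, CBMS 24, AMS, 1975.
- [IN] O. Iyama, Y. Nakajima, *On steady non-commutative crepant resolutions*, J. Noncommut. Geom. 12 (2018), 457–471.
- [LY] C. Liedtke, T. Yasuda, *Non-commutative resolutions of linearly reductive quotient singularities*, arXiv:2304.14711.
- [Na] Y. Nakajima, *Semi-steady non-commutative crepant resolutions via regular dimer models*, arXiv:1608.05162.
- [No] M. Nori, *On the representations of the fundamental group*, Compositio Math. 33 (1976).
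- [OS] P. O'Sullivan, *The structure of certain rigid tensor categories*, C. R. Acad. Sci. Paris 340 (2005), 557–562.
- [Se] C. S. Seshadri, *Geometric reductivity over arbitrary base*, Adv. Math. 26 (1977).
- [Vi] C. Vial, *Quasi-torsor covers of local splinters are tame*, arXiv:2612.13485.
- [We] M. Wemyss, *Reconstruction algebras of type A*, Trans. Amer. Math. Soc. 363 (2011).
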